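\documentclass[a4paper,UKenglish,cleveref,numberwithinsect]{lipics-v2019}
\nolinenumbers
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\vect}[1]{\boldsymbol{#1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cone}{\mathcal C}
\newcommand{\fat}{\mathcal F}
\newcommand{\horn}{\mathcal H}
\newcommand{\tube}{\mathcal T}
\newcommand{\sinv}{\mathcal S}
\newcommand{\Rexp}{\mathfrak R_{\exp}}
\newcommand{\RRE}{\mathfrak R^{\mathrm{RE}}_{\exp}}

\title{Semi-algebraic Invariants for Continuous Linear Dynamical Systems}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
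\Copyright{Claude}
\ccsdesc{Theory of computation~Logic and verification}
\keywords{Invariants, linear differential equations, semi-algebraic sets, o-minimality}

\begin{document}
\maketitle

\begin{abstract}
Safety of a linear differential equation is commonly proved by exhibiting an inductive invariant that contains the initial states and no error state. Almagor, Kelmendi, Ouaknine, and Worrell showed, under Schanuel's conjecture, how to decide whether a single orbit has an o-minimal invariant of this kind. They left open the corresponding problem for semi-algebraic invariants. We solve that problem, for arbitrary semi-algebraic sets of initial and error states. Assuming a special case of Schanuel's conjecture, a semi-algebraic invariant exists whenever an o-minimal one does, its existence is decidable, and it can be constructed. Without any hypothesis, we give an explicit family of invariants that captures all semi-algebraic ones, and we show that the synthesis problem is Turing equivalent to the Bounded Continuous Skolem Problem. Finally, we prove that the problem becomes undecidable, for both classes of invariants, when the flow is confined to a semi-algebraic evolution domain.
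\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{continuous linear dynamical system} (CDS) evolves according to an equation $\dot{\vect x}=A\vect x$. Given a set $X$ of initial states and a set $Y$ of error states, one would like to certify that no trajectory leads from $X$ to $Y$. The standard certificate is an \emph{inductive invariant}: a set that contains $X$, misses $Y$, and cannot be left by following the flow. Verification tools look for \emph{semi-algebraic} invariants~\cite{Pegasus}, since for these all three properties can be checked in real arithmetic~\cite{LZZ}. Such tools can enumerate candidates, but an unsuccessful search does not tell us whether an invariant exists.

Almagor, Kelmendi, Ouaknine, and Worrell~\cite{AKOW} studied this existence question when $X$ is a single point. Their main theorem says that, under Schanuel's conjecture, the existence of an \emph{o-minimal} invariant is decidable. The invariant they produce contains an exact piece of the orbit, so it is described by exponential and trigonometric functions, and checking it calls for the conjecture again. They obtain semi-algebraic invariants only for a tail of the orbit, and these do not certify safety. For the whole orbit they prove a lower bound: the existence of a semi-algebraic invariant is at least as hard to decide as the absence of zeros of a sum of real exponentials on a bounded interval. They give no upper bound, even a conditional one.

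\subparagraph*{Main Contributions.}
We settle the semi-algebraic problem over unbounded time, with $X$ no longer restricted to a point. Below, (S) is the case of Schanuel's conjecture in which all the exponents are real or purely imaginary algebraic multiples of one real number.

\begin{enumerate}
\item \emph{Synthesis.} Assume (S), and let $X$ and $Y$ be semi-algebraic. Then there is a semi-algebraic invariant if and only if there is an o-minimal one. This is decidable, and a semi-algebraic invariant can be computed (\cref{thm:main}). Every answer of the algorithm is correct unconditionally; only termination relies on (S).
\item \emph{Structure.} Unconditionally, we associate with $A$ a one-parameter family of sets, called \emph{tubes}, such that a semi-algebraic invariant exists exactly when one of the tubes is safe (\cref{thm:tubes,cor:char}). Under Schanuel's conjecture this decides the existence of semi-algebraic invariants also for the full class of error sets in the main theorem of~\cite{AKOW}, namely those defined using exponentiation and restricted sine and cosine (\cref{thm:definable}).
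\item \emph{Exact difficulty.} Unconditionally, for semi-algebraic $X$ and $Y$, both the semi-algebraic and the o-minimal problem are Turing equivalent to the Bounded Continuous Skolem Problem (\cref{thm:skolem}).
\item \emph{Evolution domains.} In hybrid systems the flow is usually confined to a semi-algebraic domain. We show that the above results cannot be extended to this setting: both problems are then undecidable, already in dimension $8$ (\cref{thm:domain}).
\end{enumerate}

A proof of Schanuel's conjecture was announced by OpenAI in December 2026, as reported in~\cite{Lawton,CoT}. We have not verified it, and we indicate each place where the conjecture is used. Granting that proof, all our results are unconditional. The conjecture alone does not answer the question left open in~\cite{AKOW}, because the existence of a semi-algebraic invariant quantifies over formulas of unbounded size. The tubes turn this into a quantifier over one real number.

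\subparagraph*{Related Work.}
In discrete time, semi-algebraic invariants were studied in~\cite{FOOPW} for point targets and in~\cite{ACOW} for semi-algebraic targets. The latter paper shows that o-minimal invariants can be replaced by semi-algebraic ones. There an initial segment of the orbit is a finite set, whereas in continuous time it is in general a transcendental arc. We take orbit cones and fat cones from~\cite{ACOW,AKOW}. The idea of enclosing an arc by means of Taylor polynomials appears in~\cite[Section~5]{AKOW} for real exponentials. Karimov~\cite{Karimov} uses the same splitting into rotation and scaling to decide robust safety of discrete systems from bounded initial sets.

The Continuous Skolem Problem goes back to~\cite{Bell}. Chonev, Ouaknine, and Worrell~\cite{COW} decided its bounded version under Schanuel's conjecture, using the conjecture to exclude tangential zeros of irreducible exponential polynomials. Our \cref{lem:crossing} is a geometric form of their argument.

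On bounded time horizons, Platzer and Qian~\cite{PQ} prove that robust safety properties of polynomial differential equations with bounded initial and safe sets have deductive proofs; see~\cite{QP} for the linear case. They characterise their notion of robustness by perturbations of order $t^k$, and our tubes have a similar shape near time~$0$. Their condition is sufficient for provability on a bounded horizon. Ours is necessary and sufficient for the existence of an invariant valid for all time.

Monniaux~\cite{Monniaux} shows that the existence of polyhedral invariants is undecidable for programs with linear guards and updates. Our undecidability result concerns a single differential equation without discrete transitions. It uses Conway's FRACTRAN~\cite{Conway}, together with the known device of storing a sequence in the best approximations to a real number (see, e.g.,~\cite{HT}).

\Cref{sec:prelim} fixes terminology. \Cref{sec:tubes} introduces tubes and shows that they are canonical. \Cref{sec:sa} contains the synthesis algorithm, \cref{sec:skolem} the equivalence with the Bounded Continuous Skolem Problem, and \cref{sec:domain} the undecidability result. Some proofs are given in the appendices.

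\section{Preliminaries}
\label{sec:prelim}

An \emph{instance} is a triple $\langle A,X,Y\rangle$, where $A$ is a $d\times d$ matrix with real algebraic entries and $X,Y\subseteq\RR^d$. An \emph{invariant} is a set $I\subseteq\RR^d$ with $e^{At}I\subseteq I$ for all $t\ge0$. It is \emph{separating} if $X\subseteq I$ and $I\cap Y=\emptyset$. Two sets \emph{avoid} each other if they are disjoint. We identify $\CC$ with $\RR^2$, write $\TT$ for the unit circle, and write $\|\cdot\|$ for the maximum norm.

A set is \emph{semi-algebraic} if it is definable without parameters in the ordered field of reals; real algebraic constants are thus available. If arbitrary real constants are allowed, we call it \emph{semi-algebraic over $\RR$}. We use Tarski's effective quantifier elimination~\cite{Tarski} throughout.

As in~\cite{AKOW}, $\Rexp$ is the real field with exponentiation, and $\RRE$ is its expansion by sine and cosine restricted to $[0,1]$. A set is \emph{o-minimal} if it is definable, with parameters, in an o-minimal expansion of $\Rexp$. The structure $\RRE$ is o-minimal~\cite{vdDM}, and its theory is decidable if Schanuel's conjecture holds~\cite[Theorem~3.1]{Macintyre}. Definable sets that are inputs to an algorithm are given by formulas without parameters.

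By cell decomposition~\cite{vdD}, o-minimal sets are Borel, and an o-minimal subset of $\TT^b$ with empty interior has Haar measure zero. In particular a dense o-minimal subset of $\TT^b$ has full measure. Kronecker's theorem says that if $\omega_1,\dots,\omega_b$ are linearly independent over $\QQ$, then the points $(e^{\ii\omega_1t},\dots,e^{\ii\omega_bt})$, with $t$ in any half-line, are dense in $\TT^b$.

Schanuel's conjecture states that if $u_1,\dots,u_k\in\CC$ are linearly independent over $\QQ$, then $\QQ(u_1,\dots,u_k,e^{u_1},\dots,e^{u_k})$ has transcendence degree at least $k$. It implies the following statement.
\begin{description}
\item[(S)] Let $\rho_1,\dots,\rho_a$ and $\omega_1,\dots,\omega_b$ be two families of real algebraic numbers, each linearly independent over $\QQ$. Then for every $t>0$ the field $\QQ(t,e^{\rho_1t},\dots,e^{\rho_at},e^{\ii\omega_1t},\dots,e^{\ii\omega_bt})$ has transcendence degree at least $a+b$.
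\end{description}

The \emph{Bounded Continuous Skolem Problem}~\cite{COW} asks whether a real-valued function $f(t)=\sum_jP_j(t)e^{\lambda_jt}$ has a zero in $[c,c']$. Here the $\lambda_j$ and the coefficients of the polynomials $P_j$ are complex algebraic numbers, and $0\le c\le c'$ are rational.

\section{Orbit Tubes}
\label{sec:tubes}

We first move the problem into a commutative group, where the flow is a translation and the initial set is a single point. We then describe the semi-algebraic invariants of that group.

\subsection{The Group of a System}

Compute real algebraic numbers $\vect\rho=(\rho_1,\dots,\rho_a)$ and $\vect\omega=(\omega_1,\dots,\omega_b)$, each family linearly independent over $\QQ$, such that every eigenvalue $\lambda$ of $A$ has the form
\[
\lambda=\vect m_\lambda\cdot\vect\rho+\ii\,\vect n_\lambda\cdot\vect\omega,\qquad \vect m_\lambda\in\ZZ^a,\quad \vect n_\lambda\in\ZZ^b.
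\]
We may take $a\ge1$. Put $n=a+b+1$ and
\[
G=\RR_{>0}^a\times\TT^b\times\RR .
\]
Elements of $G$ are written $(\vect y,\vect z,r)$. The group operation multiplies the first $a+b$ coordinates and adds the last one; we write it multiplicatively, with identity $\one$. Define
\[
\Exp\colon\RR^n\to G,\quad(\vect u,\vect\theta,r)\mapsto(e^{\vect u},e^{\ii\vect\theta},r),\qquad
\vect v=(\vect\rho,\vect\omega,1),\qquad \gamma(t)=\Exp(t\vect v),
\]
with exponentials taken coordinatewise. The map $\Exp$ is an open homomorphism. An \emph{invariant of $G$} is a set $J\subseteq G$ such that $\one\in J$ and $\gamma(t)J\subseteq J$ for all $t\ge0$.

Let $A=\sum_\lambda\lambda\Pi_\lambda+N$ be the Jordan decomposition, with spectral projections $\Pi_\lambda$ and nilpotent part $N$. Set
\[
\Phi(\vect y,\vect z,r)=\sum_\lambda\vect y^{\vect m_\lambda}\vect z^{\vect n_\lambda}\,\Pi_\lambda e^{Nr}.
\]
Conjugate eigenvalues contribute conjugate terms. Hence $\Phi$ is a semi-algebraic homomorphism from $G$ to $\mathrm{GL}_d(\RR)$, and $\Phi(\gamma(t))=e^{At}$. The \emph{lifted error set} of the instance is
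\[
Z=\{g\in G:\Phi(g)X\cap Y\ne\emptyset\}.
\]
This is the usual way of absorbing an initial set in a reachability problem. It works equally well for invariants.

\begin{lemma}\label{lem:lift}
If $I$ is a separating invariant, then $\{g\in G:\Phi(g)I\subseteq I\}$ is an invariant of $G$ that avoids $Z$. If $J$ is an invariant of $G$ that avoids $Z$, then both $\Phi(J)X$ and $\{\vect x:\Phi(J)\vect x\cap Y=\emptyset\}$ are separating invariants.
\end{lemma}
\begin{proof}
The first set is a semigroup containing $\gamma(t)$ for all $t\ge0$, and each of its elements maps $X$ into $I$, hence outside $Y$. The second assertion follows from $\one\in J$ and $e^{At}\Phi(J)=\Phi(J)e^{At}\subseteq\Phi(J)$.
\end{proof}

By a \emph{polynomial on $G$} we mean an element of $\CC[\vect y^{\pm1},\vect z^{\pm1},r]$. It is \emph{real} if its values on $G$ are real. Since $\bar z_j=z_j^{-1}$ on $G$, the real and imaginary parts of a polynomial are again polynomials. A subset of $G$ that is semi-algebraic over $\RR$ is given by sign conditions on finitely many nonzero real polynomials, which we call its \emph{defining polynomials}. For a semi-algebraic set their coefficients can be taken algebraic.

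\begin{lemma}\label{lem:dense}
If $p$ is a nonzero polynomial on $G$, then the zeros of $p\circ\gamma$ are isolated, and $p$ does not vanish on any nonempty open subset of $G$.
\end{lemma}
\begin{proof}
The numbers $\rho_j$ and $\ii\omega_j$ together are linearly independent over $\QQ$. So distinct monomials restrict to distinct functions $t^ke^{\mu t}$, and these are linearly independent. Thus $p\circ\gamma$ is not identically zero. Both claims follow, as $p$ is analytic and $G$ is connected.
\end{proof}

\subsection{Tubes as Canonical Invariants}

\begin{definition}
For real numbers $T\ge0$ and $\kappa\ge3$, define the \emph{cone}, the \emph{fat cone}, and the \emph{horn} by
\begin{align*}
\cone_T&=\{(e^{t\vect\rho},\vect z,t): t\ge T,\ \vect z\in\TT^b\},\\
\fat_\kappa&=\{(e^{t\vect\rho+\vect u},\vect z,r): t\ge0,\ \|\vect u\|\le t/\kappa,\ \vect z\in\TT^b,\ \kappa\le r\le e^{t/\kappa}\},\\
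\horn_\kappa&=\{\Exp(t\vect v+\vect w): t\ge0,\ \|\vect w\|\le\min(t,t^\kappa)/\kappa\}.
\end{align*}
The \emph{tube} is $\tube_\kappa=\horn_\kappa\cup\fat_\kappa$. We write $\horn_\kappa[T]$ for the part of the horn given by $t\le T$.
\end{definition}

These sets shrink as $\kappa$ grows. If $t\ge4\kappa^2$, then $\kappa\le t/2$ and $e^{t/\kappa}\ge t^2/(2\kappa^2)\ge2t$. It follows that
\begin{equation}\label{eq:overlap}
\cone_{4\kappa^2}\subseteq\fat_\kappa,\qquad\text{and}\qquad
\tube_{\kappa'}\subseteq\fat_\kappa\cup\horn_{\kappa'}[4\kappa^2]\quad\text{for all }\kappa'\ge\kappa .
\end{equation}

The next statement is the cone theorem of~\cite[Section~3]{AKOW}, transferred to $G$. \Cref{apx:cone} gives a short proof.

\begin{proposition}\label{prop:cone}
Every o-minimal invariant of $G$ contains a cone. For each $T$, the set $\gamma([0,T])\cup\cone_T$ is an invariant of $G$ that is definable in $\RRE$.
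\end{proposition}

We also need the dominant-term analysis of~\cite[Section~4]{AKOW}, in the following form.

\begin{lemma}\label{lem:tail}
Let $E\subseteq G$ be semi-algebraic over $\RR$. If some cone avoids $E$, then so does some fat cone. For semi-algebraic $E$, one can decide whether this is the case and, if so, compute an integer $\kappa$ with $\fat_\kappa\cap E=\emptyset$.
\end{lemma}
\begin{proof}
Let $E'$ be the projection of $E$ to the coordinates $(\vect y,r)$, and let $q=\sum c_{\vect m,k}\vect y^{\vect m}r^k$ be a defining polynomial of $E'$. Among the exponents with $c_{\vect m,k}\ne0$, a unique one, $(\vect m^*,k^*)$, maximises $(\vect m\cdot\vect\rho,k)$ lexicographically. On $\fat_\kappa$ we have $t\ge\kappa$, because $e^{t/\kappa}\ge\kappa>e$. There the ratio of any other monomial to $\vect y^{\vect m^*}r^{k^*}$ is at most $1/\kappa$ if $\vect m=\vect m^*$, and otherwise at most
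\[
\exp\Bigl(-t\,(\vect m^*-\vect m)\cdot\vect\rho+\tfrac t\kappa\bigl(\|\vect m-\vect m^*\|_1+|k-k^*|\bigr)\Bigr).
\]
These bounds tend to $0$ uniformly as $\kappa\to\infty$. So for large $\kappa$ every such $q$ has the sign of its coefficient $c_{\vect m^*,k^*}$ throughout $\fat_\kappa$, and the projection of $\fat_\kappa$ either lies in $E'$ or avoids it. In the first case every cone meets $E$, by~\eqref{eq:overlap}. In the second, $\fat_\kappa$ avoids $E$. With algebraic coefficients all of this is effective.
\end{proof}

\begin{lemma}\label{lem:avoid}
Let $E\subseteq G$ be semi-algebraic over $\RR$. Some tube avoids $E$ if and only if some cone avoids $E$, $\one\notin E$, and $\gamma(t)\notin\overline E$ for all $t>0$.
\end{lemma}
\begin{proof}
A tube contains $\one$, a cone, and a neighbourhood of each $\gamma(t)$ with $t>0$. So the conditions are necessary.

Conversely, \cref{lem:tail} gives $\kappa_0$ with $\fat_{\kappa_0}\cap E=\emptyset$. Put $T=4\kappa_0^2$, and let $p$ be the product of the defining polynomials of $E$. By \cref{lem:dense} there are $c_1>0$, $k\in\NN$, and $t_1\in(0,1]$ such that $|p(\gamma(t))|\ge c_1t^k$ on $[0,t_1]$. The function $p\circ\Exp$ is Lipschitz on bounded sets. Hence for some $c>0$ and all $t\in(0,t_1]$, the polynomial $p$ has no zero on
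\[
\{\Exp(t\vect v+\vect w):\|\vect w\|\le ct^k\}.
\]
This set is connected and contains $\gamma(t)\notin E$, so it avoids $E$. By compactness there is also $\epsilon>0$ such that $\Exp(t\vect v+\vect w)\notin E$ whenever $t_1\le t\le T$ and $\|\vect w\|\le\epsilon$. For $\kappa\ge\max(\kappa_0,k,1/c,T/\epsilon)$, therefore, $\horn_\kappa[T]$ avoids $E$. By~\eqref{eq:overlap}, so does $\tube_\kappa$.
\end{proof}

We can now show that tubes are to semi-algebraic invariants what cones are to o-minimal ones.

\begin{theorem}\label{thm:tubes}
\begin{enumerate}
\item Every invariant of $G$ that is semi-algebraic over $\RR$ contains a tube.
\item For every integer $\kappa\ge3$ one can compute a semi-algebraic invariant $\sinv_\kappa$ of $G$ with $\sinv_\kappa\subseteq\tube_\kappa$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $J$ be as in the first item. It contains $\one$, and it contains a cone by \cref{prop:cone}. By \cref{lem:dense}, for all small $t>0$ no defining polynomial of $J$ vanishes at $\gamma(t)$, so $\gamma(t)$ is an interior point of $J$. Multiplication by $\gamma(s)$, for $s\ge0$, is a homeomorphism that maps $J$ into itself. Hence $\gamma(t)$ is interior to $J$ for every $t>0$. Now apply \cref{lem:avoid} to $G\setminus J$.

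The second item is proved in \cref{apx:construct}.
\end{proof}

Combining \cref{lem:lift,prop:cone,thm:tubes} gives the following.

\begin{corollary}\label{cor:char}
Let $X$ and $Y$ be definable in $\RRE$.
\begin{enumerate}
\item There is an o-minimal separating invariant if and only if $\gamma([0,T])\cup\cone_T$ avoids $Z$ for some $T$.
\item Suppose that $X$ or $Y$ is semi-algebraic. There is a semi-algebraic separating invariant if and only if some tube avoids $Z$. Allowing real constants in the invariant makes no difference.
\end{enumerate}
\end{corollary}

The tubes are not themselves semi-algebraic. Their advantage over the sets $\sinv_\kappa$, whose descriptions grow with $\kappa$, is that we can quantify over them.

\begin{theorem}\label{thm:definable}
Assume Schanuel's conjecture. Given $A$ and $\RRE$-definable sets $X$ and $Y$, it is decidable whether there is an o-minimal separating invariant. If one of $X$ and $Y$ is given as a semi-algebraic set, it is decidable whether there is a semi-algebraic separating invariant. In both cases an invariant can be computed when one exists.
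\end{theorem}
\begin{proof}
The set $Z$ is definable in $\RRE$. We proceed in two steps, since sine is available only on bounded intervals.

For the semi-algebraic problem, first decide the sentence $\exists\kappa\ge3\ (\fat_\kappa\cap Z=\emptyset)$. If it is false, no tube avoids $Z$. If it is true, find an integer witness $\kappa_0$ by search. By~\eqref{eq:overlap}, some tube avoids $Z$ if and only if
\[
\exists\kappa\ge\kappa_0\ \bigl(\horn_\kappa[4\kappa_0^2]\cap Z=\emptyset\bigr).
\]
This is again a sentence of $\RRE$. The power $t^\kappa$ is defined using exponentiation, and sine and cosine are needed only on a known bounded interval, where the multiple-angle formulas define them. If the sentence is true, find an integer witness $\kappa$ and apply \cref{lem:lift} to $\sinv_\kappa$, choosing whichever of the two invariants is semi-algebraic.

For the o-minimal problem, decide whether some cone avoids $Z$. If so, find an integer $T$ with $\cone_T\cap Z=\emptyset$ and decide whether $\gamma([0,T])$ avoids $Z$.
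\end{proof}

\section{Semi-algebraic Initial and Error Sets}
\label{sec:sa}

From now on $X$ and $Y$, and hence $Z$, are semi-algebraic. Consider three conditions:
\begin{description}
\item[(C1)] some cone avoids $Z$;
\item[(C2)] $\gamma(t)\notin Z$ for all $t\ge0$;
\item[(C3)] $\gamma(t)\notin\overline Z$ for all $t>0$.
\end{description}
Condition (C2) says that the system is safe, and (C1) is decidable by \cref{lem:tail}. The results of \cref{sec:tubes} give the following unconditional criterion.

\begin{proposition}\label{prop:criterion}
Let $Z\subseteq G$ be semi-algebraic. There is an o-minimal invariant of $G$ avoiding $Z$ if and only if (C1) and (C2) hold. There is a semi-algebraic one if and only if (C1), (C2), and (C3) hold. When $Z$ is the lifted error set of a semi-algebraic instance, the same criteria govern its separating invariants.
\end{proposition}

If one of $X$ and $Y$ is compact and the other is closed, then $Z$ is closed and (C2) implies (C3). In general the implication depends on arithmetic. For example, with $\gamma(t)=(e^t,t)$, the set $\{(2,r):r>\log2\}$ satisfies (C1) and (C2) but not (C3). This set needs a transcendental constant, and we show next that under (S) there is no example without one.

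\begin{lemma}\label{lem:crossing}
Let $t^*>0$ and $g=\gamma(t^*)$. Suppose that the defining polynomials of the semi-algebraic set $Z$ involve only $m$ of the $n$ coordinates, and that the values of these coordinates at $g$ generate a field of transcendence degree at least $m-1$. Then one of the following holds.
\begin{enumerate}
\item Some neighbourhood of $g$ lies in $Z$ or avoids $Z$.
\item There is a real polynomial $q$ with algebraic coefficients such that $q\circ\gamma$ has a simple zero at $t^*$ and, in a neighbourhood of $g$, membership in $Z$ depends only on the sign of $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
If no defining polynomial vanishes at $g$, the first case holds. Otherwise let $R$ be the ring of polynomials on $G$ with algebraic coefficients in the $m$ given coordinates. It is a unique factorisation domain of dimension $m$. The prime ideal $\mathfrak p$ of elements vanishing at $g$ is nonzero and, by hypothesis, has height at most one. So $\mathfrak p=(q_1)$ for some $q_1$.

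The derivation
\[
\partial=\sum_j\rho_jy_j\frac{\partial}{\partial y_j}+\sum_j\ii\omega_jz_j\frac{\partial}{\partial z_j}+\frac{\partial}{\partial r}
\]
preserves $R$ and satisfies $(\partial p)\circ\gamma=(p\circ\gamma)'$. If $\partial q_1$ vanished at $g$, then $\partial\mathfrak p\subseteq\mathfrak p$, and all derivatives of $q_1\circ\gamma$ would vanish at $t^*$. This contradicts \cref{lem:dense}. Hence one of $\re q_1$ and $\im q_1$, call it $q$, has $(\partial q)(g)\ne0$. As $q\in\mathfrak p$, we have $q=uq_1$ for some $u\in R$, and differentiating shows that $u(g)\ne0$.

Write a defining polynomial of $Z$ as $p=q_1^kp_1$, with $k\ge0$ and $p_1(g)\ne0$. Near $g$ we have $p=q^k\cdot p_1u^{-k}$. The factor $p_1u^{-k}$ is continuous and nonzero near $g$, and it is real on the dense set where $q\ne0$. So it is real and of constant sign near $g$. Thus the sign of $q$ determines that of $p$.
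\end{proof}

\begin{theorem}\label{thm:main}
Assume (S). An instance $\langle A,X,Y\rangle$ with semi-algebraic $X$ and $Y$ has a semi-algebraic separating invariant if and only if it has an o-minimal one. Whether this is the case is decidable, and if so a semi-algebraic separating invariant can be computed.
\end{theorem}
\begin{proof}
By (S), \cref{lem:crossing} applies with $m=n$ at every $t^*>0$. Suppose that $\gamma(t^*)\in\overline Z$. In the first case of the lemma, $\gamma(t^*)\in Z$. In the second, $q\circ\gamma$ takes all three signs arbitrarily near $t^*$, so $\gamma(t)\in Z$ for some $t$ near $t^*$. Hence (C2) implies (C3), and the equivalence follows from \cref{prop:criterion}.

The algorithm first decides (C1), and answers negatively if it fails. Otherwise it runs two searches in parallel. The first looks for an integer $\kappa$ with $\sinv_\kappa\cap Z=\emptyset$, and on success outputs $\Phi(\sinv_\kappa)X$. The second looks for a refutation of (C2), and on success answers negatively. It tests whether $\one\in Z$. It then enumerates rationals $0<t_1<t_2$, open boxes $V\subseteq\RR^{a+2b+1}$ with rational corners, and real polynomials $q$ with algebraic coefficients, until it finds
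\[
\gamma([t_1,t_2])\subseteq V,\qquad q(\gamma(t_1))\,q(\gamma(t_2))<0,\qquad \{g\in G\cap V:q(g)=0\}\subseteq Z.
\]
The first two conditions are semi-decidable by numerical approximation, and the third is decidable. Together they refute (C2), by the intermediate value theorem. So every answer is correct, whether or not (S) holds.

It remains to prove termination when (C1) holds. If (C2) holds, so does (C3), and the first search succeeds by \cref{lem:avoid,thm:tubes}. If $\one\in Z$, the second succeeds at once. Suppose finally that $\gamma(t^*)\in Z$ with $t^*>0$. In the first case of \cref{lem:crossing}, take $q=r-t'$ for a rational $t'$ close to $t^*$. In the second, take the polynomial that the lemma provides. In either case the three conditions hold for a small box $V$ around $\gamma(t^*)$ and suitable $t_1,t_2$.
\end{proof}

\begin{remark}
Let $a_0$ and $b_0$ be the dimensions of the $\QQ$-spans of the real and of the imaginary parts of the eigenvalues. Let $c_0$ be $0$ if $A$ is diagonalisable and $1$ otherwise. We can choose $G$ so that $\Phi$ involves only $a_0+b_0+c_0$ coordinates. By the Hermite--Lindemann and Gelfond--Schneider theorems~\cite{Baker}, at most one coordinate of $\gamma(t)$ is algebraic when $t>0$. So if $a_0+b_0+c_0\le2$, then \cref{lem:crossing} always applies, and \cref{thm:main} holds without (S). This covers all planar systems.
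\end{remark}

\section{Equivalence with the Bounded Continuous Skolem Problem}
\label{sec:skolem}

We now determine how much number theory the synthesis problem contains. The lower bounds hold for rational matrices and single initial points, by the following lemma.

\begin{lemma}\label{lem:realise}
Given $\vect\rho$, $\vect\omega$, and a semi-algebraic $Z\subseteq G$, one can compute a rational matrix $A$, a rational point $\vect x_0$, and a semi-algebraic set $Y$ with the following property. The instance $\langle A,\{\vect x_0\},Y\rangle$ has a semi-algebraic (respectively, o-minimal) separating invariant if and only if $G$ has such an invariant avoiding $Z$.
\end{lemma}
\begin{proof}
Let $B$ be the matrix of the system $\dot y_j=\rho_jy_j$, $\dot z_j=\ii\omega_jz_j$, $\dot r=c$, $\dot c=0$ on $\RR^a\times\CC^b\times\RR^2$. Identify $G$ with $G\times\{1\}$, on which $e^{Bt}$ acts as multiplication by $\gamma(t)$. Choose a nonzero $\chi\in\QQ[s]$ with $\chi(B)=0$. Let $A$ be multiplication by $s$ on $\RR[s]/(\chi)$, written in the monomial basis, and let $\vect x_0$ be the class of $1$. The linear map $L\colon p\mapsto p(B)\one$ has algebraic entries and satisfies $LA=BL$ and $L\vect x_0=\one$. Put $Y=L^{-1}(Z)$. If $J$ is an invariant of $G$ avoiding $Z$, then $L^{-1}(J)$ is a separating invariant. If $I$ is a separating invariant, then $L(I)\cap G$ is an invariant of $G$ avoiding $Z$.
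\end{proof}

\begin{theorem}\label{thm:skolem}
For instances with semi-algebraic $X$ and $Y$, the existence of a semi-algebraic separating invariant and the existence of an o-minimal one are each Turing equivalent to the Bounded Continuous Skolem Problem. This remains true if $A$ is rational and $X$ is a rational point.
\end{theorem}
\begin{proof}
Given $f$ and $[c,c']$, choose $\vect\rho$, $\vect\omega$, and a real polynomial $p$ on $G$ with $f=p\circ\gamma$. The set $Z=\{p=0,\ c\le r\le c'\}$ is closed and satisfies (C1). It satisfies (C2), and then also (C3), exactly when $f$ has no zero in $[c,c']$. So \cref{prop:criterion,lem:realise} reduce the Skolem problem to both invariant problems.

For the converse, first decide (C1). If it holds, compute $\kappa$ with $\fat_\kappa\cap Z=\emptyset$ and put $T=4\kappa^2$. For $t\ge T$, the point $\gamma(t)$ is interior to $\fat_\kappa$ and so lies outside $\overline Z$. Let $E$ be $Z$ for the o-minimal problem, and $Z\cup(\overline Z\setminus\{\one\})$ for the semi-algebraic one. It remains to decide whether $\gamma([0,T'])$ avoids $E$, for any one $T'\ge T$. Let $p_1,\dots,p_l$ be the defining polynomials of $E$, and put $f_j=p_j\circ\gamma$ and $f=f_1\cdots f_l$. It suffices to list the sign vectors that $(f_1,\dots,f_l)$ takes on $[0,T']$.

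Call a closed rational interval \emph{good} if, for some $k\ge0$, the derivative $f^{(k)}$ has no zero in it, while $f,f',\dots,f^{(k-1)}$ have a common zero in it. For each $k$ the oracle can check this, using a sum of squares for the second condition. By Rolle's theorem a good interval contains at most one zero of $f$. As the zeros of $f$ are isolated and have finite order, a search finds rationals $0=c_0<\dots<c_s=T'$ with $T'\ge T$, such that each $[c_{i-1},c_i]$ is good and $f(c_i)\ne0$ for $i\ge1$.

The sign vector at $0$ can be computed exactly, and those at $c_1,\dots,c_s$ numerically. If $[c_{i-1},c_i]$ contains a zero of $f$, the oracle tells us which $f_j$ vanish there, and the other $f_j$ have the same sign there as at $c_i$. Every other point of the interval has the sign vector of one of its endpoints.
\end{proof}

The hypothesis of \cref{thm:main} is also needed for its first assertion.

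\begin{proposition}\label{prop:necessary}
If (S) is false, then some instance with rational $A$, a rational initial point, and semi-algebraic $Y$ has an o-minimal separating invariant but no semi-algebraic one.
\end{proposition}
\begin{proof}
A counterexample to (S) gives $G$ and $t^*>0$ such that the coordinates of $g=\gamma(t^*)$ have transcendence degree $k\le n-2$. (If $a=0$, adjoin $\rho_1=1$.) Take local real coordinates $u_1,\dots,u_n$ at $g$, consisting of the $y_j$, of $r$, and of either $\re z_j$ or $\im z_j$ for each $j$. Order them so that the values of $u_1,\dots,u_k$ at $g$ form a transcendence basis. Apply the implicit function theorem to the minimal polynomials of $u_{n-1}(g)$ and $u_n(g)$ over this basis. We obtain continuous semi-algebraic functions $\phi,\psi$ of $u_1,\dots,u_k$ with $u_{n-1}=\phi$ and $u_n=\psi$ at $g$. For a small semi-algebraic neighbourhood $V$ of $g$, let
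\[
Z=\{h\in V:u_{n-1}>\phi\text{ and }u_n=\psi\text{ at }h\}.
\]
Then $g\in\overline Z\setminus Z$, so (C3) fails. The set $Z$ is bounded, so (C1) holds. It lies in the zero set of a nonzero polynomial, so by \cref{lem:dense} condition (C2) holds once $V$ is narrow enough in the direction of $r$. Apply \cref{prop:criterion,lem:realise}.
\end{proof}

\section{Evolution Domains}
\label{sec:domain}

Let $Q\subseteq\RR^d$. A set $I$ is an \emph{invariant relative to $Q$} if $e^{At}\vect x\in I$ whenever $\vect x\in I$, $t\ge0$, and $e^{As}\vect x\in Q$ for all $s\in[0,t]$. As before, it is separating if it contains $X$ and avoids $Y$.

\begin{theorem}\label{thm:domain}
Given $A\in\QQ^{8\times8}$, a compact semi-algebraic set $X$, and closed semi-algebraic sets $Y$ and $Q$, it is undecidable whether there is a semi-algebraic separating invariant relative to $Q$. The same holds for o-minimal invariants.
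\end{theorem}

We reduce from the halting problem for FRACTRAN~\cite{Conway}. A program is a finite list of positive fractions. In one step it multiplies the current positive integer by the first fraction that yields an integer, and it halts if there is none. We first recast programs in a form in which the only test is integrality. Given affine maps $\ell_j(k)=m_jk+c_j$ with rational coefficients, a \emph{run} is a sequence of integers $k_0,k_1,\dots$ in which each $k_{i+1}$ equals $\ell_j(k_i)$ for some $j$.

\begin{lemma}\label{lem:runs}
From a FRACTRAN program and its input one can compute finitely many such maps, all with $m_j>3$, and arbitrarily large integers $k_0$, such that there is an infinite run from $k_0$ if and only if the program does not halt.
\end{lemma}

The proof is in \cref{apx:domain}. Fix these maps, a common denominator $K\ge2$ of their coefficients, and an integer $m>\max_jm_j$. Choose an integer $M$ so large that, with $\Delta=M^2-1$, the unit $\beta=M+\sqrt\Delta$ of $\ZZ[\sqrt\Delta]$ satisfies $\beta^{1/K}\ge100$. Put
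\[
L_j(\xi)=\beta^{-c_j}\xi^{-m_j},\qquad\text{so that}\qquad L_j(\beta^k)=\beta^{-\ell_j(k)}.
\]
We will store a run in the number $\theta=\sum_i\beta^{-k_i}$.

\subparagraph*{The system.}
States are tuples $(z_1,z_2,\zeta,r)\in\TT^3\times\RR$, and they evolve by
\[
\dot z_1=\ii z_1,\qquad\dot z_2=\ii\sqrt\Delta\,z_2,\qquad\dot\zeta=0,\qquad\dot r=1.
\]
With one more coordinate, constantly equal to $1$, this is a linear system in $\RR^8$ restricted to a closed invariant set. Rescaling $\im z_2$ by $\sqrt\Delta$ makes its matrix rational. Choose a closed interval $\Theta$ with rational endpoints such that
\[
[\beta^{-k_0},\tfrac98\beta^{-k_0}]\subseteq\Theta\subseteq[\tfrac34\beta^{-k_0},\tfrac54\beta^{-k_0}],
\]
and set
\[
X=\{(1,1,e^{2\pi\ii\theta},0):\theta\in\Theta\},\qquad Y=\{z_1=1,\ z_2=\pm\ii\}.
\]
The endpoints of the arc $X$ are algebraic, so $X$ is semi-algebraic. We call the trajectory from $(1,1,e^{2\pi\ii\theta},0)$ the \emph{trajectory of $\theta$}.

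\subparagraph*{The domain.}
Take a rational $\tilde\pi$ with $|\tilde\pi-\pi|<1/k_0$, and define two functions of the state,
\[
\tilde\xi=\sqrt\Delta\,r/\tilde\pi,\qquad\tilde\delta=\im(z_2\zeta)/(2\tilde\pi).
\]
Let $H$ be the open semi-algebraic subset of $\TT^3\times\RR$ given by
\begin{description}
\item[(H1)] $\tilde\xi>\beta^{k_0}/2$, \ $|z_1-1|<\tilde\xi^{-m}$, \ and $\re(z_2\zeta)>0$;
\item[(H2)] $-1/2<\tilde\xi\tilde\delta<\beta/30$;
\item[(H3)] $|\tilde\delta/L_j(\tilde\xi)-1|>1/10$ for every $j$.
\end{description}
The domain $Q$ is the complement of $H$ in $\TT^3\times\RR$. Informally, (H1) and (H2) detect the times at which $\theta$ is well approximated by an element of $\ZZ[\sqrt\Delta]$. To remain in $Q$ at such a time, the error of approximation must have the size prescribed by one of the maps $\ell_j$.

\begin{lemma}\label{lem:simulate}
For all $k_0$ above a computable threshold, there is an infinite run from $k_0$ if and only if the trajectory of some $\theta\in\Theta$ avoids $H$.
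\end{lemma}

This too is proved in \cref{apx:domain}.

\begin{proof}[Proof of \cref{thm:domain}]
Take $k_0$ as in \cref{lem:runs,lem:simulate}. We show that there is a semi-algebraic separating invariant relative to $Q$ if the program halts, and no o-minimal one if it does not.

Suppose that the program halts. As $H$ is open, for each $\theta\in\Theta$ the trajectory of $\theta$ is in $H$ at some rational time $t_\theta$. Apply \cref{thm:tubes} with $\vect\rho=(1)$ and $\vect\omega=(1,\sqrt\Delta)$, and let $W_\kappa$ be the projection of $\sinv_\kappa$ to the coordinates $(z_1,z_2,r)$. It contains $(1,1,0)$ and is closed under the flow. For fixed $T$ and $\kappa>T$, the points of $W_\kappa$ with $r\le T$ come from the horn. They therefore have $r\ge0$ and lie within $O(1/\kappa)$ of $(e^{\ii r},e^{\ii\sqrt\Delta r},r)$.

Consequently there is a semi-algebraic open arc $V_\theta$ around $e^{2\pi\ii\theta}$ such that, for all large $\kappa$, the set
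\[
I_\theta=\{(z_1,z_2,\zeta,r):(z_1,z_2,r)\in W_\kappa,\ r\le t_\theta,\ \zeta\in V_\theta\}
\]
has its slice $r=t_\theta$ inside $H$. A trajectory can leave $I_\theta$ only through this slice, so $I_\theta$ is an invariant relative to $Q$. For large $\kappa$ it also avoids $Y$: since $\sqrt\Delta$ is irrational, the compact arc $\{(e^{\ii r},e^{\ii\sqrt\Delta r}):0\le r\le t_\theta\}$ misses $(1,\pm\ii)$. Finitely many arcs $V_\theta$ cover $e^{2\pi\ii\Theta}$. For large $\kappa$, the union of the corresponding sets $I_\theta$ is the required invariant.

Now suppose that the program does not halt, and let $I\supseteq X$ be an o-minimal invariant relative to $Q$. Take $\theta$ whose trajectory avoids $H$, and put $\zeta=e^{2\pi\ii\theta}$. The whole trajectory lies in $I$. So for each $s\in\NN$ the set of $\vect z\in\TT^2$ such that $(\vect z,\zeta,r)\in I$ for some $r\ge s$ is dense, and hence has full measure. By o-minimality, the intersection of these sets is
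\[
U=\{\vect z\in\TT^2:(\vect z,\zeta,r)\in I\text{ for all large }r\}.
\]
Thus $U$ is o-minimal and has full measure, so it has nonempty interior.

By (H1) and (H2), the slices $\{\vect z:(\vect z,\zeta,r)\in H\}$ eventually lie in any given neighbourhood of $\vect z^*=(1,\bar\zeta)$ as $r\to\infty$. The points $(1,\ii)$ and $(1,-\ii)$ lie on different orbits of the flow on $\TT^2$. So the orbit of one of them, say $\vect w$, does not contain $\vect z^*$. By Kronecker's theorem some $\vect z\in U$ flows to $\vect w$ in a time $s>0$, along a compact arc that misses $\vect z^*$. For large $r$, the trajectory from $(\vect z,\zeta,r)\in I$ therefore stays in $Q$ for time $s$, and it ends in $Y$. Hence $I$ meets $Y$.
\end{proof}

The reduction uses an arc of initial states and two independent frequencies. We leave open the existence problem for semi-algebraic invariants with a domain when the initial set is a point, or when the spectrum is real. We also obtain no complexity bound for the algorithm of \cref{thm:main}.

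\appendix

\section{Proof of \cref{prop:cone}}
\label{apx:cone}

The second assertion is immediate from the definitions. For the first, let $J$ be an o-minimal invariant of $G$, and define two subsets of the group $\TT^b\times\RR$:
\[
J'=\{(\vect z,t):(e^{t\vect\rho},\vect z,t)\in J\},\qquad
S=\{(\vect z,t):t\ge0,\ (\vect z,t)J'\subseteq J'\}.
\]
Then $S$ is an o-minimal semigroup. It is contained in $J'$, and it contains $(e^{\ii t\vect\omega},t)$ for all $t\ge0$.

If a Borel set $U\subseteq\TT^b$ has measure greater than $1/2$, then $U$ meets $\vect zU^{-1}$ for every $\vect z$, so $UU=\TT^b$. The projection of $S$ to $\TT^b$ is a semigroup. It is dense by Kronecker's theorem, so it has full measure, and therefore it is all of $\TT^b$.

Given $\vect z\in\TT^b$ and $s\ge0$, there is thus $t\ge0$ with $(\vect ze^{-\ii s\vect\omega},t)\in S$, and then $(\vect z,t+s)\in S$. So the set $\{t:(\vect z,t)\in S\}$ is unbounded above, and by o-minimality it contains a half-line. The sets
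\[
U_k=\{\vect z:\{\vect z\}\times[k,\infty)\subseteq S\},\qquad k\in\NN,
\]
therefore increase to $\TT^b$, and some $U_k$ has measure greater than $1/2$. It follows that $\TT^b\times[2k,\infty)\subseteq S\subseteq J'$, that is, $\cone_{2k}\subseteq J$. \qed

\section{Proof of the Second Item of \cref{thm:tubes}}
\label{apx:construct}

The invariant consists of a tail and an initial part that flows into it.

\subparagraph*{The tail.}
Choose rationals with $\rho_j-1/\kappa\le\rho_j^-<\rho_j<\rho_j^+\le\rho_j+1/\kappa$, and let $F$ be the semi-algebraic set of those $(\vect y,\vect z,r)\in G$ for which some $s\ge1$ satisfies
\[
s^{\rho_j^-}\le y_j\le s^{\rho_j^+}\quad(1\le j\le a),\qquad\kappa\le r\le s^{1/\kappa}.
\]
Writing $s=e^t$ shows that $F\subseteq\fat_\kappa$. For $\tau\ge0$ we have $\gamma(\tau)F\subseteq F$, with $se^\tau$ in place of $s$. Indeed $s^{1/\kappa}\ge\kappa$, so
\[
r+\tau\le s^{1/\kappa}(1+\tau/\kappa)\le(se^\tau)^{1/\kappa}.
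\]
Choose an integer $T\ge4\kappa^2$ with $T|\rho_j^\pm-\rho_j|\ge1$ for all $j$. Taking $s=e^T$ gives
\begin{equation}\label{eq:landing}
\Exp(T\vect v+\vect w)\in F\qquad\text{whenever }\|\vect w\|\le1.
\end{equation}
Put $\epsilon=1/(2\kappa T^\kappa)$.

\subparagraph*{A semi-algebraic curve near the orbit.}
Let $P_M$ be the Taylor polynomial of degree $M$ of the exponential function, and let $L$ be an integer bounding all $|\rho_j|$ and $|\omega_j|$. Choose $M\ge\kappa$ so large that
\[
|P_M(u)-e^u|\le\tfrac12\ \text{ for all complex }|u|\le LT,\qquad
\frac{2L^{M+1}T^{M-\kappa+1}}{M!}\le\frac{\epsilon\kappa}2 .
\]
Let $\lambda$ be one of the $\rho_j$ or $\ii\omega_j$. On $[0,T]$ we can write $P_M(\lambda t)=e^{\lambda t+\eta_\lambda(t)}$ with $\eta_\lambda$ smooth and $\eta_\lambda(0)=0$, provided $P_M(\lambda t)$ stays away from zero. To ensure this when $\rho_j<0$, we also require of $M$ that $|P_M(u)-e^u|\le\frac12e^{-LT}$ for $|u|\le LT$, and that the second inequality above hold with an extra factor $e^{LT}$ on its left side. Then $|P_M(\lambda t)|\ge\frac12e^{-LT}$, and
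\[
|\eta_\lambda'(t)|=\left|\frac{\lambda(\lambda t)^M}{M!\,P_M(\lambda t)}\right|\le\frac{\epsilon\kappa}2\,t^{\kappa-1}.
\]
The curve
\[
\sigma(t)=\Bigl(\bigl(P_M(\rho_jt)\bigr)_j,\ \Bigl(\frac{P_M(\ii\omega_jt)}{|P_M(\ii\omega_jt)|}\Bigr)_j,\ t\Bigr),\qquad0\le t\le T,
\]
is semi-algebraic. It equals $\Exp(t\vect v+\vect\eta(t))$, where $\vect\eta$ has coordinates $\eta_{\rho_j}$, $\im\eta_{\ii\omega_j}$, and $0$. Thus $\vect\eta(0)=0$ and
\begin{equation}\label{eq:drift}
\|\vect\eta(t')-\vect\eta(t)\|\le\tfrac\epsilon2\,(t'^\kappa-t^\kappa)\qquad(0\le t\le t'\le T).
\end{equation}

\subparagraph*{Thickening the curve.}
For $0\le h\le1$, let $B(h)\subseteq G$ be given by
\[
(1+h)^{-1}\le y_j\le1+h,\qquad\re z_j>0,\qquad|\im z_j|\le h\re z_j,\qquad|r|\le h.
\]
This is a semi-algebraic family. The set $B(h)$ is the image under $\Exp$ of a box centred at $0$, with half-widths $\log(1+h)$, $\arctan h$, and $h$. These three functions vanish at $0$ and have derivatives between $\frac12$ and $1$ on $[0,1]$. Hence $B(h)\subseteq\{\Exp(\vect w):\|\vect w\|\le h\}$, and
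\begin{equation}\label{eq:box}
\Exp(\vect w)B(h)\subseteq B(h')\qquad\text{whenever }h+2\|\vect w\|\le h'\le1.
\end{equation}
Define
\[
\sinv_\kappa=F\ \cup\bigcup_{0\le t\le T}\sigma(t)B(\epsilon t^\kappa).
\]
This set is semi-algebraic, can be computed, and contains $\one$. Each point of $\sigma(t)B(\epsilon t^\kappa)$ has the form $\Exp(t\vect v+\vect w)$ with
\[
\|\vect w\|\le2\epsilon t^\kappa=(t/T)^\kappa/\kappa\le\min(1,t,t^\kappa)/\kappa .
\]
So $\sinv_\kappa\subseteq\tube_\kappa$, and $\sigma(T)B(\epsilon T^\kappa)\subseteq F$ by~\eqref{eq:landing}. Finally, for $0\le t\le t'\le T$, \eqref{eq:drift} and~\eqref{eq:box} give
\[
\gamma(t'-t)\,\sigma(t)B(\epsilon t^\kappa)=\sigma(t')\Exp\bigl(\vect\eta(t)-\vect\eta(t')\bigr)B(\epsilon t^\kappa)\subseteq\sigma(t')B(\epsilon t'^\kappa).
\]
A trajectory starting in the initial part thus remains there until it enters $F$, which it never leaves. Hence $\sinv_\kappa$ is an invariant of $G$. \qed

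\section{Proofs of \cref{sec:domain}}
\label{apx:domain}

\begin{proof}[Proof of \cref{lem:runs}]
After renaming primes, we may assume that $2$ and $3$ occur neither in the program nor in its input $n_0$. Let $P$ be the product of the denominators. The odd numbers $j$ with $0<j<2P$ represent all residues modulo $P$. The fraction applied to $n$ depends only on the representative $j$ of $n$; call it $f_j$, if there is one. Then $f_jP$ and $f_jj$ are integers.

Choose primes $P'>\max(2P,3)$ and $p>5P'$ that do not occur in the program. Multiplying the current integer by $p$ does not affect which fractions are applied. Take the maps
\[
\ell_j(k)=\frac{3P'}{2P}(k-2j)+3j,\qquad
\hat\ell_j(k)=\frac{2pf_jP}{3P'}(k-3j)+2pf_jj,
\]
the latter only when $f_j$ exists. All slopes exceed $3$. For an integer $k$, the value $\ell_j(k)$ is an integer exactly when $2P\mid k-2j$, and $\hat\ell_j(k)$ is an integer exactly when $3P'\mid k-3j$.

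Let $n$ be coprime to $6$, and write $n=Pq+j$ with $j$ as above; then $q$ is even. Since $3\nmid2n$, the only map that applies to $2n$ is $\ell_j$. Its value $3(P'q+j)$ is odd, so the only map that can apply next is $\hat\ell_j$. If $f_j$ does not exist, the run ends. Otherwise the next value is $2pf_jn$, and $pf_jn$ is coprime to $6$. So the run from $k_0=2p^en_0$ follows the program, for every $e\in\NN$.
\end{proof}

\begin{proof}[Proof of \cref{lem:simulate}]
Asymptotic notation refers to $k_0\to\infty$, with the maps $\ell_j$ and the numbers $\beta$ and $m$ fixed. We write $x\sim y$ for $x=(1+o(1))y$. All estimates are effective and uniform in the remaining variables. We take $k_0$ so large that $\ell_j(k)\ge2k$ for all $j$ and all $k\ge k_0$. Along a run we then have
\[
\xi_i:=\sum_{l\le i}\beta^{k_l}\sim\beta^{k_i}.
\]

For $\xi=u+v\sqrt\Delta\in\ZZ[\sqrt\Delta]$, write $\xi'=u-v\sqrt\Delta$, and note that $\beta'=1/\beta$. Given $\theta\in\Theta$, put $\delta=\theta-\xi'$. At time $2\pi v$, which we call the \emph{time of $\xi$}, the trajectory of $\theta$ has
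\[
z_1=1,\qquad z_2\zeta=e^{2\pi\ii\delta},\qquad\tilde\xi=(\xi-\xi')\,\pi/\tilde\pi .
\]
If $\xi\ge\beta^{k_0}$ and $\delta=O(1/\xi)$, then at this time (H1) holds, $\tilde\xi\sim\xi$, and $\tilde\delta\sim\delta$.

\emph{From a trajectory to a run.} Suppose that the trajectory of $\theta\in\Theta$ avoids $H$. We construct a run such that $\delta_i=\theta-\xi_i'$ satisfies $|\delta_i|\le\frac14\beta^{-k_i}$ for all $i$. For $i=0$ this is the choice of $\Theta$.

Given $k_0,\dots,k_i$, both (H1) and (H2) hold at the time of $\xi_i$. So (H3) fails, and for some $j$ we have
\[
\tfrac34\le\delta_i\,\beta^{\ell_j(k_i)}\le\tfrac54 .
\]
Put $k=\lceil\ell_j(k_i)\rceil$ and $f=k-\ell_j(k_i)$, and consider $\xi=\xi_i+\beta^k\sim\beta^k$. Its error $\delta=\delta_i-\beta^{-k}$ satisfies
\[
\tfrac34\beta^f-1\le\beta^k\delta\le\tfrac54\beta^f-1 .
\]
If $f\ne0$, then $1/K\le f\le1-1/K$, so $100\le\beta^f\le\beta/100$ and $74\le\beta^k\delta\le\beta/80$. Then (H1) and (H2) hold at the time of $\xi$. So does (H3), because $\tilde\xi\tilde\delta\ge1$ while $\tilde\xi L_{j'}(\tilde\xi)=o(1)$ for every $j'$. This contradicts the choice of $\theta$. Hence $f=0$ and $|\delta|\le\frac14\beta^{-k}$, and we may take $k_{i+1}=k$.

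\emph{From a run to a trajectory.} Let $k_0,k_1,\dots$ be an infinite run, and put $\theta=\sum_i\beta^{-k_i}\in\Theta$. Suppose that the trajectory of $\theta$ is in $H$ at time $t$. By (H1), $t=2\pi v+O(\tilde\xi^{-m})$ for an integer $v$. By (H1) and (H2), $z_2\zeta=1+O(1/\tilde\xi)$. So there is an integer $u$ such that $\xi=u+v\sqrt\Delta$ has error $\delta=\theta-\xi'=O(1/\tilde\xi)$. At time $t$ we then have
\begin{equation}\label{eq:approx}
\tilde\xi\sim\xi,\qquad\tilde\delta=(1+o(1))\,\delta+O(\xi^{-m}).
\end{equation}
Hence $\xi\ge\beta^{k_0}/3$ and $-3/4<\xi\delta<\beta/20$.

Take the integer $k\ge k_0$ with $\beta^k/3\le\xi<\beta^{k+1}/3$, and put
\[
\eta=\beta^{-k}\Bigl(\xi-\sum_{k_l<k}\beta^{k_l}\Bigr)\in\ZZ[\sqrt\Delta].
\]
Let $\chi$ be $1$ if $k$ occurs in the run, and $0$ otherwise. Then
\[
\beta^{-k}\xi=\eta+\epsilon_1,\qquad\beta^k\delta=\chi-\eta'+\epsilon_2,\qquad\text{with }0\le\epsilon_1,\epsilon_2\le2/\beta .
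\]
The first equation gives $0<\eta<\beta/3$. The second gives $|\eta'|\le3|\xi\delta|+2\le3\beta/20+2$. So $|\eta-\eta'|<\beta-1/\beta=2\sqrt\Delta$. But $\eta-\eta'$ is an integer multiple of $2\sqrt\Delta$, and therefore $\eta=\eta'$ is a positive integer. If $\eta>\chi$, then
\[
\xi\delta=(\eta+\epsilon_1)(\chi-\eta+\epsilon_2)\le-1+2/\beta<-3/4,
\]
which is false. Thus $\eta=\chi=1$, which means that $\xi=\xi_i$ for some $i$. If $k_{i+1}=\ell_j(k_i)$, then
\[
\delta\sim\beta^{-k_{i+1}}=L_j(\beta^{k_i})\sim L_j(\tilde\xi).
\]
Since $m>m_j$, \eqref{eq:approx} gives $\tilde\delta\sim L_j(\tilde\xi)$, contradicting (H3).
\end{proof}

\end{document}
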